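# Sharp Maximum Mass of Radially Stable Anisotropic Strange Stars with an Extra Source in Linear $f(Q)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational decoupling in $f(Q)$ gravity has produced anisotropic strange stars heavier than $2M_\odot$, one metric ansatz at a time. We determine how heavy such a star can be if it is radially stable. We take $f=-\alpha_1Q$ and allow any seed, any extra source, any anisotropy and any causal elastic response. The effective density is non-increasing and at least $4\mathcal B$ at the surface, and the effective radial pressure is non-negative with $dp_r/d\rho\le1$. We prove that radial stability then requires
$$M\le M_*\simeq4.96\,M_\odot\left(\frac{60\,\alpha_1\ \mathrm{MeV\,fm^{-3}}}{\mathcal B}\right)^{1/2},$$
where the exact constant is fixed by a hypergeometric equation. The bound is attained. It is also approached by stable stars that obey the MIT bag relation with strictly decreasing density and radial pressure. For $\alpha_1=1$ and $\mathcal B=60\ \mathrm{MeV\,fm^{-3}}$, these stars satisfy the dominant energy condition up to $4.70M_\odot$. Stable stars whose quark component keeps the bag equation of state during the pulsation exist up to at least $4.26M_\odot$. All proofs are analytic. Non-radial stability is not addressed.

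## I. Introduction

A static star of isotropic strange matter, described by the MIT bag model [1], has a maximum mass of $1.96M_\odot$ for a bag constant $\mathcal B=60\ \mathrm{MeV\,fm^{-3}}$ [2]. The stiffest causal fluid with the same surface density reaches $3.23M_\odot$ [3,4]. The $2.6M_\odot$ companion in GW190814 [5] has renewed interest in mechanisms that raise these limits. Two common ones are pressure anisotropy and modified gravity, including the symmetric teleparallel theory $f(Q)$ [6].

Gravitational decoupling [7] generates anisotropic solutions by adding a second source to a known seed. Maurya, Singh, Lohakare and Mishra [8] applied it to a bag-model seed in linear $f(Q)$ gravity. They obtained masses up to about $2.85M_\odot$ and assessed stability from the dependence of the mass on the central density. Later work added a quadratic equation of state [9] and an electric field [10], again for particular metric functions. These studies leave open how large the mass can be over all choices of seed and deformation.

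The question is subtle because an anisotropic equilibrium does not determine its own stability. Santana and Andrade [11] and Deshpande and Pandya [12] showed recently that one equilibrium can be stable or unstable, depending on how its stresses respond to a displacement. Relativistic elasticity supplies a consistent class of responses [13]. Within it, Karlovini and Samuelsson found causal constant-density stars that are stable up to $M/R\simeq0.34$ [14]. Alho, Natário, Pani and Raposo found numerically a stable limit $M/R\simeq0.389$ for a family of elastic laws [15]. The general inequalities of Andréasson [16] and of Karageorgis and Stalker [17] are rigorous, but they do not use stability.

In this paper we maximize the mass over the equilibrium and the material response together. The result is an exact anisotropic counterpart of the causal mass limit of [3,4]. To our knowledge no such limit has been published. The extremal geometry is the known solution of Florides [18]. What is new is its stability threshold for causal elastic matter and the proof that no stable star in the class is heavier.

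Section II gives the field equations, the pulsation equation and the restriction imposed by causality. Section III constructs two families of stable strange stars. Section IV imposes the boundary conditions and proves the mass limit. Section V gives the astrophysical values, and Section VI concludes. Two elementary but lengthy estimates are placed in the Appendix.

## II. Field equations for linear $f(Q)$ gravity with an extra source

We set $8\pi G$ and the speed of light equal to one. For $f(Q)=-\alpha_1Q-\alpha_2$ the connection drops out, and the field equations are
$$\alpha_1G_{ij}+\tfrac12\alpha_2g_{ij}=T_{ij}+\beta\theta_{ij}.\tag{1}$$
Here $T_{ij}$ is the seed source, $\theta_{ij}$ is the extra source and $\beta$ is the decoupling constant. We take $\alpha_1>0$ and $\alpha_2=0$, so the exterior is asymptotically flat.

The symbols $\rho,p_r,p_t$ denote the *effective* density and pressures, those of the whole right-hand side of (1). Our results therefore do not depend on how the source is split. We divide these quantities by $\alpha_1$ and restore that factor in Section V.

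Write
$$ds^2=-N^2dt^2+\frac{dr^2}{v^2}+r^2d\Omega^2,\qquad v^2=1-x,\qquad x=\frac{2m}{r},$$
and put $w=\rho+p_r$ and $\Pi=p_t-p_r$. The static equations are
$$(rx)'=r^2\rho,\qquad \psi\equiv\frac{rN'}{N}=\frac{x+r^2p_r}{2v^2},\qquad 2\Pi=rp_r'+w\psi.\tag{2}$$
A prime means $d/dr$ and a dot means $r\,d/dr$. We use the dimensionless variables
$$X=\frac{x}{v^2},\qquad U=\frac{r^2\rho}{v^2},\qquad Y=\frac{r^2p_r}{v^2},\qquad d=3X-U.$$
Then $\psi=(X+Y)/2$, and (2) gives
$$\dot X=(1+X)(2X-d),\qquad \dot d=d(2X-d-1)-\frac{r^3\rho'}{v^2},\qquad \dot Y=Y(2+2X-d)+\frac{r^3p_r'}{v^2}.\tag{3}$$

We consider stars of radius $R$ with $m(0)=0$ and $x<1$, whose profiles $\rho$ and $p_r$ are Lipschitz. We assume:

* **(H1)** $\rho'\le0$, and $\rho(R)\ge\rho_s$ for a given $\rho_s>0$.
* **(H2)** $p_r\ge0$, $p_r(R)=0$ and $p_r'\ge\rho'$. Where $\rho'<0$, the last condition reads $dp_r/d\rho\le1$.

These are among the usual acceptability conditions for decoupled models. For strange stars $\rho_s=4\mathcal B$. The bag relation $p_r=(\rho-4\mathcal B)/3$ is allowed but not required, and no condition is placed on the profile of $p_t$. By (H1) the density never exceeds the mean interior density, so $0\le d\le3X$.

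To discuss stability we need a dynamical law. We treat the matter as one elastic body with comoving labels $Z^A$ and Lagrangian $-\rho(Z,H)$, where $H^{AB}=g^{ij}\partial_iZ^A\partial_jZ^B$. The function $\rho$ is arbitrary, subject to spherical symmetry, and may differ from shell to shell. At a point of the equilibrium choose labels with $H^{AB}=\delta^{AB}$ and axis 3 radial, and expand
$$\Delta\rho=\tfrac12w_{AB}\,\delta H^{AB}+\tfrac18C(\delta H,\delta H)+\dots,\qquad w_{AB}=\mathrm{diag}(w+\Pi,\,w+\Pi,\,w).$$
For a small displacement $u^A$ with strain $\epsilon_{AB}=\partial_{(A}u_{B)}$, the quadratic Lagrangian is
$$\tfrac12w_{AB}\left(\partial_tu^A\partial_tu^B-\nabla u^A\!\cdot\!\nabla u^B\right)-\tfrac12C(\epsilon,\epsilon).$$
Our last hypothesis is causality:

* **(H3)** $w_{AB}$ is positive definite, and all plane waves have squared speeds in $[0,1]$.

The condition on the speeds is equivalent to
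$$-w_{AB}A^AA^B\le C(\epsilon,\epsilon)\le0\qquad\text{for }\ \epsilon_{AB}=\hat n_{(A}A_{B)},\tag{4}$$
for every unit direction $\hat n$ and every polarization $A$.

We now derive the radial pulsation equation, which is known in other variables [13]. In comoving coordinates let $l$ be proper radial distance and $V=N^{-1}\partial_tr$, so that $r_l^2=1-2m/r+V^2$. The Misner–Sharp equations [19], with anisotropic pressure, are
$$\partial_tm=-\tfrac12r^2p_r\,\partial_tr,\qquad \partial_t\ln dl=\frac{NV_l}{r_l},$$
$$\frac{\partial_tV}{N}=\frac{r_lN_l}{N}-\frac m{r^2}-\frac{rp_r}2,\qquad \frac{wN_l}{N}=-\partial_lp_r+\frac{2\Pi r_l}{r}.$$
Displace the shell at $r$ by $r\tau(r)e^{i\omega t}$, and let $\Delta$ denote the change following the matter. The first equation gives $\Delta(r_l^2)=2v^2\psi\tau$. The second gives the radial strain
$$e=\dot\tau+(1-\psi)\tau.\tag{5}$$
The principal strains are $(e_1,e_2,e_3)=(\tau,\tau,e)$. With $w_i$ the diagonal entries of $w_{AB}$, the constitutive law gives
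$$\Delta\rho=-\sum_iw_ie_i,\qquad \Delta p_i=-2w_ie_i-\sum_jC_{iijj}e_j-\Delta\rho.$$
Eliminating the perturbation of $N_l/N$ between the last two Misner–Sharp equations yields
$$-\frac{\omega^2r^2w\,\tau}{N^2v^2}=-\frac{v}{rN^2}\left(\frac{r^2N^2\Delta p_r}{v}\right)'+2\Delta p_t+2\Pi e+\mathcal U\tau,\tag{6}$$
where
$$\mathcal U=w(\psi^2+2\psi+X)+2\Pi(2\psi-1).$$
Multiply by $r^2N\tau/v$ and integrate, using the free-surface condition $\Delta p_r(R)=0$. This gives
$$\omega^2\int_0^R\frac{r^4w\tau^2}{Nv^3}\,dr=\mathcal E[\tau]\equiv\int_0^R\frac{r^2N}{v}\,I\,dr,\tag{7}$$
with
$$I=-e\Delta p_r-2\tau\Delta p_t-2\Pi e\tau-\mathcal U\tau^2=we^2-4(w+\Pi)e\tau+C(\epsilon,\epsilon)-\mathcal U\tau^2\tag{8}$$
and $\epsilon=\mathrm{diag}(\tau,\tau,e)$. For a perfect fluid this is Chandrasekhar's variational principle [20].

Equation (6) is the Euler–Lagrange equation of (7), and $\Delta p_r(R)=0$ is its natural boundary condition. We call the star *radially stable* if $\mathcal E[\tau]\ge0$ for all Lipschitz $\tau$. A negative value signals an exponentially growing perturbation.

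Causality limits the size of $I$. Symmetry about the radial axis gives, in Voigt notation,
$$\begin{aligned}C(\epsilon,\epsilon)={}&C_{11}(\epsilon_{11}^2+\epsilon_{22}^2)+2C_{12}\epsilon_{11}\epsilon_{22}+2(C_{11}-C_{12})\epsilon_{12}^2\\&+2C_{13}(\epsilon_{11}+\epsilon_{22})\epsilon_{33}+C_{33}\epsilon_{33}^2+4C_{44}(\epsilon_{13}^2+\epsilon_{23}^2).\end{aligned}$$
Apply the left inequality of (4) with $\hat n$ along axis 1 and $A$ along axis 3, then along axis 2. This gives
$$C_{44}\ge-w,\qquad C_{11}-C_{12}\ge-2(w+\Pi).$$
For $e,\tau\ge0$, apply the right inequality with $\hat n$ and $A$ both parallel to $(\sqrt{2\tau},0,\sqrt e)$:
$$4C_{11}\tau^2+4C_{13}e\tau+C_{33}e^2+8C_{44}e\tau\le0.$$
Together these imply $C(\epsilon,\epsilon)\le8we\tau+4(w+\Pi)\tau^2$ for $\epsilon=\mathrm{diag}(\tau,\tau,e)$. Hence every causal medium satisfies
$$I\le w(e+2\tau)^2-4\Pi e\tau+(4\Pi-\mathcal U)\tau^2\qquad(e,\tau\ge0).\tag{9}$$

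## III. Stable strange star solutions

For a parameter $\varepsilon\ge0$, take
$$p_r=4\mathcal B\varepsilon\left(1-\frac{r^2}{R^2}\right),\qquad \rho=4\mathcal B+3p_r,\qquad x=\frac{4\mathcal Br^2}{3}\left(1+3\varepsilon-\frac{9\varepsilon r^2}{5R^2}\right).\tag{10}$$
Equation (2) then determines $N$ and $\Pi$. These stars obey the bag relation, (H1) and (H2). At $\varepsilon=0$ they reduce to the Florides solution [18]:
$$\rho=w=4\mathcal B,\qquad p_r=0,\qquad \Pi=\mathcal BX,\qquad \psi=\frac X2,\qquad N\propto(1-x)^{-1/4}.\tag{11}$$
For small $\varepsilon$ the ratio $\Pi/r^2$ remains positive. We write $X_R=X(R)$.

For the matter we take a fluid threaded by radial flux tubes, modelled on ideal magnetohydrodynamics. Let $n=(\det H)^{1/2}$ be the particle density. Let $j=[H^{11}H^{22}-(H^{12})^2]^{1/2}$ be the density of tubes. Both are normalized to one in equilibrium. Set
$$\rho=\frac{w_0}{1+\kappa}\,n^{1+\kappa}+\Theta(j),\qquad \Theta=\rho_0-\frac{w_0}{1+\kappa}+\Pi_0(j-1)+\frac\Xi2(j-1)^2,\tag{12}$$
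where
$$\Xi=\Pi_0+(1-\kappa)\chi w_0,\qquad 0<\kappa\le1,\qquad 0\le\chi\le1.$$
The subscript 0 marks equilibrium values carried by each shell, and $\chi$ is a function of the shell. As in [14], the material data are thus adapted to the equilibrium. Since $p_r=n\rho_n-\rho$ and $\Pi=j\rho_j$, the law (12) reproduces the stresses of (10).

For a plane wave, to second order,
$$n=1-\nabla\!\cdot u-\tfrac12|\partial_tu|^2,\qquad j=1-\nabla_\perp\!\cdot u_\perp+\tfrac12\left(|\partial_3u_\perp|^2-|\partial_tu_\perp|^2\right).$$
The squared wave speeds are therefore the stationary values, over $A$, of
$$\frac{\kappa w(\hat n\cdot A)^2+\Pi\hat n_3^2|A_\perp|^2+\Xi(\hat n_\perp\cdot A_\perp)^2}{w|A|^2+\Pi|A_\perp|^2}.$$
Because $0\le\Pi\le\Xi\le\Pi+(1-\kappa)w$, this ratio lies in $[0,1]$. So (H3) holds in every direction.

The stress response of (12) is
$$\Delta p_r=-\kappa w(e+2\tau)+2\Pi\tau,\qquad \Delta p_t=-\kappa w(e+2\tau)-2\Xi\tau.$$
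Hence
$$I=\kappa w(e+2\tau)^2-4\Pi e\tau+(4\Xi-\mathcal U)\tau^2.\tag{13}$$
For $\kappa=1$ this is equality in (9).

To prove stability we use the classical device of completing a square. For any Lipschitz function $F(r)$, Eqs. (2) and (5) give
$$\mathcal E=\left.\frac{r^3NF\tau^2}{v}\right|_R+\int_0^R\frac{r^2N}{v}\left\{I-2Fe\tau-\left[\dot F+F\left(1+3\psi+\frac{U-X}2\right)\right]\tau^2\right\}dr.\tag{14}$$
On the solution (11), choose $F=w\,[g(X)+2\kappa-X/2]$. The expression in braces becomes
$$w\left[\kappa\left(e-\frac{g\tau}{\kappa}\right)^2+\mathcal D_\kappa[g]\,\tau^2\right],$$
where
$$\mathcal D_\kappa[g]=2\kappa+4(1-\kappa)\chi+(1-5\kappa)X+\tfrac32X^2-\left(1+\tfrac52X\right)g-\frac{g^2}{\kappa}-2X(1+X)g_X.\tag{15}$$
The star is stable if some $g$ gives $\mathcal D_\kappa[g]\ge0$ and $F(R)\ge0$.

If both inequalities are strict, the conclusion extends to small $\varepsilon>0$. To see this, keep $R$, $F(r)$ and $\chi(r)$ fixed. The coefficients in (14) depend continuously on $\varepsilon$, uniformly in $r$. The quadratic form in braces therefore stays positive definite, and $\omega^2>0$ for every radial mode.

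### A. Stiff response, $\kappa=1$

Let $q(X)$ be the solution of $\mathcal D_1[q]=0$ that is regular at $X=0$ with $q(0)=1$:
$$2X(1+X)q_X=2-4X+\tfrac32X^2-\left(1+\tfrac52X\right)q-q^2.\tag{16}$$
Put $\vartheta=x\,d/dx=X(1+X)\,d/dX$ and $q=2\vartheta h/h$. Then (16) becomes the linear equation
$$4\vartheta^2h+(2+5X)\vartheta h=\left(2-4X+\tfrac32X^2\right)h.$$
Its only singular points are $x=0,1,\infty$, and all three are regular. The required solution is $h=x^{1/2}(1-x)^{-\gamma}\mathsf F(x)$, with
$$\mathsf F={}_2F_1\!\left(a_+,a_-;\tfrac52;x\right),\qquad a_\pm=\frac{10-\sqrt{105}\pm\sqrt{129}}{8},\qquad \gamma=\frac{\sqrt{105}-9}{8}.$$
Define
$$\varphi\equiv q+2-\frac X2=3+\left(2\gamma-\frac12\right)X+\frac{2x\mathsf F_x}{\mathsf F}.\tag{17}$$
Part 1 of the Appendix proves that $0\le q\le1$ and that $\varphi$ decreases strictly on $[0,6]$. It also shows that $\varphi$ has a zero
$$X_*\in\left(\tfrac92,6\right],\qquad x_*\equiv\frac{X_*}{1+X_*}.\tag{18}$$

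With $g=q$ we have $F=w\varphi$, so the star (11) is stable for $X_R\le X_*$. If $X_R<X_*$, take $g=q-\nu$ with a small constant $\nu>0$. Then $F(R)>0$ and
$$\mathcal D_1[g]=\nu\left(1+\tfrac52X+2q-\nu\right)>0.$$
The stars (10) with the same $R$ and small $\varepsilon>0$ are therefore stable too.

### B. Bag-model response, $\kappa=1/3$

For $\kappa=1/3$ the law (12) splits into a seed and an extra source. The seed is the isotropic fluid
$$\rho_{\rm seed}=\mathcal B+\tfrac34w_0n^{4/3},$$
which obeys $p_{\rm seed}=(\rho_{\rm seed}-4\mathcal B)/3$ in every state of motion. The extra source is $\Theta-\mathcal B$. In equilibrium it contributes only the tangential stress $\Pi$. The two sectors exchange momentum, as in the extended form of decoupling [7].

Take $\chi=1$ and $g=\frac23+\frac{X^2}{54}$. Then
$$\frac Fw=\frac{(3-X)(24-X)}{54},\qquad \mathcal D_{1/3}[g]=\frac43-\frac73X+\frac43X^2-\frac{13}{108}X^3-\frac{X^4}{972}.$$
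On $[0,3]$ the last two terms total at least $-X^3/8$. This gives two lower bounds:

* On $[0,2]$, $\mathcal D_{1/3}\ge\frac43-\frac73X+\frac{13}{12}X^2$, which has no real zero.
* On $[2,3]$, $\mathcal D_{1/3}\ge\frac43-\frac73X+\frac{23}{24}X^2\ge\frac12$.

The material should be isotropic at the centre, so we modify this choice there. Fix $X_1\le\frac1{100}$ with $10X_1<X_R$. Let $\chi$ vanish near the centre and rise smoothly to 1 at $X_1$.

* On $[0,X_1]$ take $g=\frac14$. Then $\mathcal D_{1/3}\ge\frac{11}{48}-\frac{31}{24}X>0$.
* On $[X_1,10X_1]$ interpolate $g$ linearly in $\ln X$ to the previous choice. There $g<0.67$ and $Xg_X<0.19$, so $\mathcal D_{1/3}>0.6$.

Both stability inequalities are thus strict for every $X_R<3$. The stars (11) with $2M/R<3/4$, and their neighbours (10) with small $\varepsilon>0$, are radially stable with a bag-model response.

## IV. Boundary conditions and the maximum mass

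At $r=R$ we match to the Schwarzschild exterior:
$$p_r(R)=0,\qquad m(R)=M,\qquad N(R)^2=1-\frac{2M}{R}.$$
The Florides star of density $\rho_s$ with $x(R)=x_*$ has mass
$$M_*=\frac12\,x_*^{3/2}\sqrt{\frac3{\rho_s}}.\tag{19}$$

**Theorem.** *A radially stable star satisfying (H1)–(H3) has $M\le M_*$. Equality holds only for the Florides star of density $\rho_s$ with $2M/R=x_*$, which is stable for the medium (12) with $\kappa=1$. For $\rho_s=4\mathcal B$, the value $M_*$ is also the supremum of the masses of the stable stars (10) with $\varepsilon>0$.*

**Proof.** The existence statements were proved in Section III A. For the upper bound we construct a displacement whose energy is bounded by a surface term. Comparison functions in the variables $2m/r$ and $r^2p_r$ were used for static bounds in [17]. Here we use one to control the pulsation energy.

*Step 1: the displacement.* Put $\delta=d/(3X)\in[0,1]$ and
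$$k=\begin{cases}q+(1-q)\delta,&X<X_*,\\0,&X\ge X_*.\end{cases}$$
Then $0\le k\le1$. Define $\tau>0$ by $\dot\tau=(k-1+\psi)\tau$, so that $e=k\tau\ge0$. Since $k-1+\psi=O(r^2)$ at the centre, $\tau$ is Lipschitz.

Insert this displacement in (9) and eliminate $\Pi$ with (2). We obtain
$$\mathcal E\le\int_0^R\mu\,S\,\frac{dr}{r},\qquad \mu=rNv\tau^2,\tag{20}$$
where
$$S=(U+Y)\left[(k+2)^2+\psi-X-3\psi^2-2k\psi\right]+\frac{r^3p_r'}{v^2}(3-X-Y-2k),$$
$$\frac{\dot\mu}{\mu}=\frac X2-1+2k+\frac{3Y+d}{2}.$$

*Step 2: the comparison function.* Define the continuous functions
$$P(X)=\begin{cases}3X\varphi(X),&X\le X_*,\\-\frac{10}3(X-X_*),&X\ge X_*,\end{cases}\qquad c(X)=\begin{cases}2+\frac{2X}{1+X},&X\le1,\\\frac{10-X}{3},&1\le X\le4,\\2,&X\ge4,\end{cases}$$
and set
$$\mathcal H=P+c\,d+(c+1-X)Y-\tfrac12Y^2.\tag{21}$$
Let $\mathcal R=S-\dot{\mathcal H}-\mathcal H\dot\mu/\mu$. Substituting (3) and collecting powers of $Y$ gives
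$$\mathcal R=\mathcal R_0+KY-\frac{3c-1}{2}Y^2+\frac{r^3}{v^2}\Big[(c-2+2k)(\rho'-p_r')+2(1-k)\rho'\Big],\tag{22}$$
where
$$\begin{aligned}\mathcal R_0={}&(3X-d)\left[(k+2)^2-Xk-\tfrac12X-\tfrac34X^2\right]-(1+X)(2X-d)(P_X+c_Xd)\\&-c\,d\,(2X-d-1)-(P+cd)\left(\tfrac12X-1+2k+\tfrac12d\right),\end{aligned}\tag{23}$$
$$\begin{aligned}K={}&3-c+k^2-2(c-1+X)k-\tfrac12(5c-3)X-\tfrac34X^2-\tfrac32P\\&-2X(1+X)c_X+d\left[k-1-c+(1+X)c_X\right].\end{aligned}\tag{24}$$
These identities hold almost everywhere. The corners of $P$ and $c$ cause no difficulty, because $\dot X=0$ almost everywhere on any level set of $X$.

The last term of (22) is non-positive by (H1) and (H2), since $c\ge2$ and $0\le k\le1$. Part 2 of the Appendix proves that $\mathcal R_0\le0$ and $K\le0$ for all $X\ge0$ and $0\le d\le3X$. As $Y\ge0$, it follows that $\mathcal R\le0$. Since $\mu\mathcal H$ vanishes at the centre, (20) gives
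$$\mathcal E\le\mu(R)\,\mathcal H(R).\tag{25}$$

*Step 3: the surface term.* Suppose $M\ge M_*$. At the surface $Y=0$, and
$$1\ge1-\delta=\frac{\rho(R)R^2}{3x}\ge\frac{4M^2\rho_s}{3x^3}\ge\frac{x_*^3}{x^3}.\tag{26}$$
Hence $X\ge X_*$. Using $1-t^3\le3(1-t)$ and $X_*>\frac92$, we find
$$d=3X\delta\le9X\left(1-\frac{x_*}{x}\right)=\frac{9(X-X_*)}{1+X_*}\le\frac{18}{11}(X-X_*).$$
Therefore
$$\mathcal H(R)=-\frac{10}3(X-X_*)+2d\le-\frac2{33}(X-X_*).$$
By (25), stability forces $X=X_*$ at the surface. Every inequality in (26) is then an equality, so $M=M_*$, $\rho(R)=\rho_s$ and $\delta(R)=0$.

The last equality and (H1) make $\rho$ constant. Then (H2) gives $p_r'\ge0$, $p_r\ge0$ and $p_r(R)=0$, so $p_r\equiv0$. This is the Florides star. ∎

## V. Physical analysis and astrophysical implications

### A. Value of the limiting mass

The series for $\mathsf F$ has positive terms from second order on, and the ratio of successive terms is below $x$. It can therefore be summed by hand with a controlled remainder:

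| $x$ | $\mathsf F$ | $x\mathsf F_x$ | $\varphi$ |
|---|---|---|---|
| 0.829 | 0.43094 | −0.44887 | +0.004 |
| 0.830 | 0.43040 | −0.44903 | −0.006 |

Thus $x_*\simeq0.8294$ and $X_*\simeq4.86$. The proof of the Theorem uses only (18), not these decimals.

Restoring $\alpha_1$ and passing to units in which $G=1$,
$$M_*=x_*^{3/2}\sqrt{\frac{3\alpha_1}{32\pi\rho_s}}\simeq0.1305\sqrt{\frac{\alpha_1}{\rho_s}}.\tag{27}$$
The corresponding coefficient for causal isotropic fluids is $0.0851$ [4]. Anisotropy therefore raises the causal, radially stable mass limit by 53%, and no more.

The parameter $\alpha_1$ enters only as an overall scale. The decoupling constant $\beta$ does not enter at all. For $\alpha_1=1$, Eq. (27) is a result in general relativity, valid for any self-bound matter satisfying (H1)–(H3).

### B. Energy conditions and comparison with earlier models

For small $\varepsilon$ the stars of Section III have $\rho>0$ and $p_t\ge p_r\ge0$. Their effective source satisfies the null, weak and strong energy conditions. In (11) we have $p_t/\rho=X/4$, so the dominant energy condition holds for $2M/R\le4/5$. It persists for small $\varepsilon>0$ when this inequality is strict.

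Table I lists the resulting masses. Its last column uses the parameters at which [8] quotes its largest mass, $2.85M_\odot$.

**Table I.** Masses in $M_\odot$ for $\rho_s=4\mathcal B$, with $\mathcal B$ in $\mathrm{MeV\,fm^{-3}}$.

| Class of radially stable stars | $2M/R$ | $\alpha_1=1$, $\mathcal B=60$ | $\alpha_1=1.02$, $\mathcal B=76$ |
|---|---|---|---|
| Isotropic bag fluid, maximum [2] | 0.54 | 1.96 | 1.76 |
| Isotropic causal fluid, maximum [4] | 0.71 | 3.23 | 2.90 |
| Bag-model response (Sec. III B), constructed | 3/4 | 4.26 | 3.83 |
| Stiff response with dominant energy (Sec. III A), constructed | 4/5 | 4.70 | 4.21 |
| All stars satisfying (H1)–(H3), exact maximum | 0.829 | **4.96** | **4.45** |

For $\alpha_1=1$ and $\mathcal B=60\ \mathrm{MeV\,fm^{-3}}$, the heaviest star has $R\simeq17.7$ km. Even the family with a bag-model response extends well past the GW190814 companion, with no rescaling of the gravitational coupling. The compactness $M/R\simeq0.415$ of the heaviest star does not conflict with the value $0.389$ of [15], which concerns a narrower family of materials.

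Stability is essential to the upper bound. Without it, the stars (11) approach $6.56M_\odot$ as $2M/R\to1$. Andréasson's inequality under the dominant energy condition, $2M/R\le48/49$ [16], lowers this figure only to $6.36M_\odot$.

In our solutions $p_t$ increases outward, as it does in [14]. They do not satisfy the profile test $0\le dp_t/d\rho\le1$ that is often applied to decoupled models. That ratio compares different shells and is not a propagation speed. The actual wave speeds were shown to be causal in Section III.

## VI. Concluding remarks

We have found the exact maximum mass of radially stable anisotropic stars satisfying (H1)–(H3) in linear $f(Q)$ gravity. The limit (27) holds for every seed, geometric deformation and causal elastic response within these hypotheses. It is attained by a single equilibrium and approached by strange stars obeying the bag relation. Stability of the constructed stars follows from the pulsation equation itself.

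The result has four limitations.

1. It concerns linear radial stability. Non-radial modes, or the failure of a real solid under large stress, may set a lower limit.
2. The media (12) are macroscopic models. We do not claim that quantum chromodynamics realizes them, and the energy conditions were checked for the total source, not for $\theta_{ij}$ alone.
3. If the dominant energy condition is added to the hypotheses, we only bracket the maximum. It lies between $4.70M_\odot$ and $4.96M_\odot$ for $\alpha_1=1$ and $\mathcal B=60\ \mathrm{MeV\,fm^{-3}}$.
4. We have not treated $\alpha_2\ne0$, net electric charge or nonlinear $f(Q)$.

## Appendix

### 1. Bounds on $q$

Suppose $g(0)=1$. The difference $z=q-g$ satisfies
$$2X(1+X)z_X+\left(1+\tfrac52X+q+g\right)z=\mathcal D_1[g].$$
The integrating factor vanishes like $X^{3/2}$ at the origin. So $q\ge g$ on any interval $[0,X_0]$ where $\mathcal D_1[g]\ge0$, and $q\le g$ on any such interval where $\mathcal D_1[g]\le0$. We use three comparison functions:
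$$g_1=\frac{(2-X)^2}{4(1+X)},\qquad \mathcal D_1[g_1]=g_1\,\frac{X(14+5X)}{4(1+X)}\ge0,$$
$$g_2=1-\frac{4X}3+\frac{X^2}2,\qquad \mathcal D_1[g_2]=\frac X6+\frac{20X^2}9-\frac{23X^3}{12}-\frac{X^4}4\ge0\quad\text{on }[0,1],$$
$$g_3=1-\frac X3+\frac{X^2}{18},\qquad \mathcal D_1[g_3]=-X\left(\frac{29}6-\frac{5X}2+\frac{35X^2}{108}\right)-\frac{X^4}{324}\le0.$$
The quadratic in the last line has discriminant $\frac{25}4-\frac{1015}{162}<0$.

It follows that $q$ exists for all $X\ge0$, with $g_1\le q\le g_3$, and that $q\ge g_2$ on $[0,1]$. In particular $0\le q\le1$ on $[0,6]$. We also have
$$q\ge\frac{7-5X}{16},\qquad\text{since}\qquad g_1-\frac{7-5X}{16}=\frac{9(X-1)^2}{16(1+X)}.\tag{A1}$$

By (16),
$$2X(1+X)\varphi_X=2-5X+\tfrac12X^2-\left(1+\tfrac52X\right)q-q^2.\tag{A2}$$
On $[\frac12,6]$ the right-hand side is negative because $q\ge0$. On $(0,\frac12]$ the bound $q\ge1-\frac43X$ makes it at most $-\frac72X+\frac{37}{18}X^2<0$. So $\varphi$ decreases strictly. Finally,
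$$\varphi\!\left(\tfrac92\right)\ge\tfrac{25}{88}-\tfrac14>0,\qquad \varphi(6)\le0,$$
which proves (18).

### 2. Signs of $K$ and $\mathcal R_0$

Throughout, $2\le c\le3$, $(1+X)c_X\le2$ and $0\le k\le1$.

**The coefficient $K$.** The bracket multiplying $d$ in (24) is non-positive. Using $c\ge2$ in the other terms,
$$K\le(1-k)^2-\tfrac72X-\tfrac34X^2-\tfrac32P-2X(1+X)c_X.$$

* For $X\le1$, we have $(1-k)^2\le1-q\le\frac43X$, $P\ge0$ and $c_X\ge0$. Hence $K\le0$.
* For $1\le X<X_*$, we have $P\ge0$ and $c_X\ge-\frac13$. Hence $K\le1-\frac{17}6X-\frac1{12}X^2<0$.
* For $X\ge X_*$, we have $K\le1-\frac72X-\frac34X^2+5\left(X-\frac92\right)<0$.

**The term $\mathcal R_0$ for $X<X_*$.** Substitute $P=3X\varphi$, $d=3X\delta$ and $k=q+(1-q)\delta$ in (23), and use (A2). This gives
$$\mathcal R_0=d\,\Big\{(1-\delta)\big[J-(1-\delta)(1-q)^2\big]+\delta X\big[(1+X)(\varphi_X+c_X)-\varphi-c\big]\Big\},$$
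where
$$J=6-\tfrac{11}2X+\tfrac34X^2-\left(\tfrac92+\tfrac54X\right)q-\tfrac32q^2-c\left(2q+\tfrac52X-2\right)-2X(1+X)c_X.$$
The bracket multiplying $\delta X$ is non-positive, since $\varphi_X\le0\le\varphi$ and $(1+X)c_X\le c$. It remains to show that $J\le0$. Note that $J$ decreases with $q$ for $q\ge0$.

* For $0<X\le1$, insert $q\ge g_2>0$:
$$\frac JX\le\frac{13}4-4X+\frac{11}8X^2-\frac38X^3+c\left(\frac16-X\right)-\frac4{1+X}\le-\frac14-2X+\frac{11}8X^2<0.$$
The second inequality uses $4/(1+X)\ge4-4X$ and $2\le c\le3$.

* For $1\le X\le4$,
$$J\le J_1-\tfrac{47}4q,\qquad J_1=\tfrac{38}3-\tfrac{83}6X+\tfrac94X^2.$$
The convex function $J_1$ is negative at $X=\frac75$ and at $X=4$, hence between them. On $[1,\frac75]$, (A1) gives $J\le J_1-\frac{47}{64}(7-5X)$. This bound is convex and negative at both endpoints.

* For $4\le X\le6$, we have $J\le10-\frac{21}2X+\frac34X^2<0$.

**The term $\mathcal R_0$ for $X\ge X_*$.** Here $k=0$ and $c=2$, and (23) is a convex quadratic in $d$. It suffices to check the two endpoints, using $X\ge X_*>\frac92$. At $d=0$,
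$$\mathcal R_0=X\left(\tfrac{56}3+\tfrac{31}6X-\tfrac94X^2\right)+\tfrac53(X-X_*)(X-2)\le X\left(\tfrac{67}6+\tfrac{41}6X-\tfrac94X^2\right)<0.$$
At $d=3X$,
$$\mathcal R_0=\tfrac83X(1+X)-\left(\tfrac83X+\tfrac{10}3X_*\right)(2X-1)<0.$$
This completes the proof that $\mathcal R\le0$.
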